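\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathcal S}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\IB}{\mathrm{IB}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\WW}{\mathbb W}
\newcommand{\KK}{\mathbb K}
\newcommand{\DD}{\mathbb D}
\newcommand{\Embbar}{\overline{\mathrm{Emb}}_\partial}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tw}{Tw}
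\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\holim}{holim}

\title{Plus Constructions, Little Cubes and Higher Deloopings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, homotopically, the plus construction of Baez and Dolan adds one direction of little cubes. For every $\infty$-operad $Q$, and in particular for every Feynman category, the Boardman--Vogt product $Q\otimes E_1$ is a localization of the operad for multiplicative $Q^+$-algebras. It follows that $E_n$ arises from the $n$-fold plus construction of the trivial operad by adding units and inverting unary operations. We also prove a delooping theorem for arbitrary operads over $E_n$, stated in terms of their categories of elements.

Together these results extend the double delooping of Dwyer--Hess and Turchin to every iteration of the plus construction, with an exact obstruction term. They also extend Sinha's cosimplicial model of long knots to all dimensions. For instance, the space of long $2$-knots in $\mathbb R^m$ modulo immersions, $m\geq5$, is a homotopy limit of configuration spaces over the category of planar trees. This answers questions of De Leger and Grego.
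\end{abstract}

\maketitle

\section{Introduction and Overview}

\subsection{Introduction}
Baez and Dolan associated to a coloured operad $Q$ a second operad $Q^+$, whose algebras are the operads over $Q$ with the same colours \cite{BD}. Iterating from the trivial operad $I$ produces the opetopic sequence $I^{+n}$. Its algebras are monoids for $n=1$, planar operads for $n=2$, and the hyperoperads of \cite{DG1} for $n=3$. For Feynman categories the plus construction governs enrichments and twists \cite{KW}. Kaufmann and Monaco realized it as an element construction for bimodules, and obtained from this the descriptions of operad-like structures as plethysm monoids \cite{KM}.

The second stage of the sequence is also important in topology. A planar operad $Y$ in spaces is \emph{multiplicative} if it comes with a map from the terminal planar operad $*$. It then defines a cosimplicial space $Y^\bullet$, and the little squares act on its totalization \cite{MS}. Dwyer--Hess \cite{DH} and Turchin \cite{Tu} found the double delooping: if $Y(0)\simeq Y(1)\simeq *$, then
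\begin{equation}\label{eq:DHT}
 \Tot Y^\bullet\simeq\Omega^2\Map(*,Y).
\end{equation}
For the Kontsevich operad, Sinha had identified the left side with the space of long knots modulo immersions \cite{Si}.

Three questions motivate this article. The first is what homotopical structure the plus construction creates, and why little squares appear at its second stage. The second is whether \eqref{eq:DHT} continues along the opetopic sequence. De Leger and Grego posed this in \cite{DG1}, building on \cite{BDL}. They obtained the first two deloopings at every stage, and a third for hyperoperads under an extra condition. To our knowledge the full delooping was not known at any later stage. The third question is also raised in \cite{DG1}. It asks for the geometric meaning of the triple delooping, that is, for an analogue of Sinha's theorem, and for its relation to the deloopings of Ducoulombier--Turchin \cite{DT}.

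We answer these questions through three theorems about arbitrary $\infty$-operads. As in \cite{KM}, the element construction is used twice: once to define the plus construction, and once to turn relative bimodules into functors.

\subsection{Results for operads}

\subsubsection{Additivity}
For an operad $R$, let $LR$ be obtained by giving each colour a unique nullary operation, and then inverting every unary operation that results from filling all but one input of an operation of $R$. Its algebras are the locally constant multiplicative $R$-algebras. Theorem~\ref{thm:add} exhibits $Q\otimes E_1$ as a localization of $Q^+\otimes E_0$, and gives
\[
 L(Q^+)\simeq LQ\otimes E_1,\qquad\text{hence}\qquad L(I^{+n})\simeq E_n .
\]
Thus the little $n$-cubes are determined by the combinatorics of opetopes through a universal property. Table~\ref{table} lists examples.

\begin{table}[ht]
\begin{tabular}{llc}
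 Operad $R$ & Algebras & $LR$\\ \hline
 $I^{+}$ & Monoids & $E_1$\\
 $I^{+2}$ & Planar operads & $E_2$\\
 $I^{+3}$ & Hyperoperads & $E_3$\\
 $E_n^+$ & One-coloured operads over $E_n$ & $E_{n+1}$\\
 $\mathrm{Com}^+$ & Symmetric operads & $E_\infty$
\end{tabular}
\medskip
\caption{\label{table}Plus constructions and their localizations.}
\end{table}

\subsubsection{Categories of elements}
An operad $Q$ is an infinitesimal bimodule over itself. We write $\Tw(Q)$ for the category of elements of this bimodule, and $\Tot_Q$ for the homotopy limit over it. For $I^+$ this category is $\Delta$, and for $I^{+2}$ it is the category $\Omega_p$ of planar trees. Theorem~\ref{thm:coinitial} says that restriction along $\Tw(Q)\to\Tw(LQ)$ does not change homotopy limits.

\subsubsection{Deloopings}
A map $Q\to E_n$ assigns a configuration of little cubes to each operation of $Q$. Their complements form a functor $\KK$ on $\Tw(Q)$. For every map of operads $f\colon Q\to O$, Theorem~\ref{thm:deloop} provides a fibre sequence
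\[
 \Omega^{n+1}_f\Map_{\Op}(Q,O)\longrightarrow\Tot_Q O\longrightarrow[\KK,O]_Q ,
\]
whose last term is a space of natural transformations. No unitality, coherence or reducedness is assumed of $Q$ or $O$.

\subsection{Application to the opetopic sequence}
Additivity supplies a map $I^{+n}\to E_n$, so the delooping theorem applies. Let $D$ be a multiplicative $I^{+(n+1)}$-algebra that is contractible on corollas. Theorem~\ref{thm:opetopic} gives a fibre sequence
\[
 \Omega^{n+1}\Map(*,D)\longrightarrow\Tot D\longrightarrow[\KK,D] .
\]
For $n=1$ the base is $D(0)$, and we recover \eqref{eq:DHT}. For general $n$, contractibility of the base is the reducedness condition that yields the full delooping. Proposition~\ref{prop:criterion} gives a sufficient condition which is easier to check.

The geometric meaning is supplied by Theorem~\ref{thm:knots}. For $m\geq n+3$,
\[
 \Embbar(D^n,D^m)\simeq\holim_{T\in\Tw(I^{+n})}\Conf(V(T),\mathbb R^m).
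\]
The left side is the space of long embeddings modulo immersions. The limit runs over an ordinary category of decorated trees, and $V(T)$ is the set of vertices of $T$. The case $n=1$ is Sinha's model.

Some condition beyond the obvious ones is needed. Proposition~\ref{prop:counter} constructs a multiplicative hyperoperad, contractible on all trees with at most one vertex, whose totalization carries no $E_3$-structure at all. This gives a negative answer to a question in \cite{DG2}, where an $E_2$-action was constructed.

\subsubsection{Connection to other points of view}
The proof of additivity uses Hermida's description of monoidal categories as representable multicategories \cite{He}, in the form given to it by Lurie \cite{HA}. The idea goes back to the universal cells of \cite{BD}. The case $L(I^{+2})\simeq E_2$ is close to the condensation results of \cite{MS,BB}. A globular counterpart of the map $I^{+n}\to E_n$ is Batanin's symmetrization \cite{Ba}.

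For $Q=E_n$ and reduced $O$ the delooping theorem is due to Ducoulombier and Turchin \cite{DT}. The case $O=E_m$ was first proved in \cite{BW}, and the framed case in \cite{DTW}; see also \cite{DL} for an approach through polynomial $2$-monads. Our proof is independent of these. The extension to all operads over $E_n$ is what makes it short, since it allows a reduction to free operads. Stable relatives of the theorem are Francis' fibre sequence for $E_n$-rings \cite{Fr} and Hoang's description of the cotangent complex of an operad \cite{Ho}.

We do not treat the intermediate $(m,n)$-bimodules of \cite{DG1}. Nor do we treat plus constructions of those unique factorization categories in \cite{KM} which are not Feynman categories.

\section{Operads and plus constructions}

Inverting operations in an operad of sets produces higher homotopy. We therefore work with $\infty$-operads from the start, although our main examples are discrete.

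\subsection{Recollection on $\infty$-operads}
From now on operad means $\infty$-operad. Limits, colimits, fibres and mapping spaces are the homotopy invariant ones unless they are called strict. We write $\Sp$, $\Cat$ and $\Op$ for the $\infty$-categories of spaces, $\infty$-categories and operads, and put $\Mon=\Alg_{E_1}(\Sp)$. A set or a category is viewed as an operad with only unary operations. We use the following known results.

\begin{enumerate}[(F1)]
\item For a set $C$, let $\mathsf O_C$ be the operad in sets whose algebras are the $C$-coloured symmetric operads. Its colours are the profiles $(c_1,\dots,c_k;c)$ and its operations are trees. Put $\Op_C=\Alg_{\mathsf O_C}(\Sp)$. This is the localization of strict $C$-coloured topological operads at the weak equivalences. It is also the full subcategory of $\Op_{C/}$ on the essentially surjective maps $C\to Q$ \cite{CM,CHH,CH}. The inclusion has a right adjoint $O\mapsto O_C$, which retains the operations between the given objects. In particular $\Op_C\to\Op$ preserves pushouts and sifted colimits.

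\item Sifted colimits in $\Op_C$ are computed profile by profile \cite[3.2.3.1]{HA}. Call an object of $\Op_C$ \emph{finitely free} if it is freely generated by a finite set of operations with prescribed profiles and no symmetries. For $R\in\Op_C$, the finitely free operads over $R$ are compact projective generators of $(\Op_C)_{/R}$, so they generate it under sifted colimits. A functor from $(\Op_C)_{/R}$ to a cocomplete $\infty$-category preserves all colimits if it preserves sifted colimits and finite coproducts of these generators \cite[5.5.8.15, 5.5.8.22]{HTT}.

\item $\Alg_R(\Cat)$ is equivalent to the $\infty$-category of cocartesian fibrations of operads over $R$, with the maps that preserve cocartesian morphisms. Algebras in $\Sp$ correspond to left fibrations \cite[\S2.4.2]{HA}.

\item The Boardman--Vogt product satisfies $\Alg_{R\otimes R'}(\mathcal C)\simeq\Alg_R(\Alg_{R'}(\mathcal C))$. The map $R\to R\otimes E_0$ is the universal map to a \emph{unital} operad, that is, one whose spaces of nullary operations are contractible \cite[2.3.1.9]{HA}. Moreover $E_n\otimes E_1\simeq E_{n+1}$ \cite[5.1.2.2]{HA}.

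\item An operad is determined by its monad on spaces \cite{GHK,Hau}. Precisely, if $R,R'\in\Op_C$ and $\Alg_R(\Sp)\simeq\Alg_{R'}(\Sp)$ over $\Sp^C$, then $R\simeq R'$.

\item For a monoid $M$, let $BM$ be the associated category with one object. Let $M^\sqcup$ be the operad with $M^\sqcup(k)=M^k$, in which $(m_j)\circ_i(m'_1,\dots,m'_l)$ replaces the entry $m_i$ by $m_im'_1,\dots,m_im'_l$. There is a natural equivalence $\Alg_{Q\times M^\sqcup}(O)\simeq\Fun(BM,\Alg_Q(O))$ \cite[2.4.3.18]{HA}.
\end{enumerate}

\subsection{The plus construction as an element construction}
An operad is itself an algebra, so it has an operad of elements. In the spirit of \cite{KM} we take this as the definition.

\begin{definition}
For $Q\in\Op_C$, the \emph{plus construction} $Q^+\to\mathsf O_C$ is the left fibration which corresponds to the $\mathsf O_C$-algebra $Q$.
\end{definition}

The objects of $Q^+$ are the operations of $Q$. An operation $(q_1,\dots,q_r)\to q$ is a tree with vertices decorated by the $q_i$, together with an identification of its composite with $q$.

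\begin{lemma}\label{lem:slice}
There is an equivalence $(\Op_C)_{/Q}\simeq\Alg_{Q^+}(\Sp)$. It sends $p\colon O\to Q$ to the algebra whose value $D(q)$ is the fibre of $p$ over $q$, with trees acting by composition in $O$.
\end{lemma}
\begin{proof}
A map to $Q^+$ is a left fibration if and only if its composite with the left fibration $Q^+\to\mathsf O_C$ is one. Now apply (F3) to both operads.
\end{proof}

\begin{example}
If $Q$ is an operad in sets, so is $Q^+$. If the symmetric groups act freely on $Q$, we keep one object of $Q^+$ from each orbit. The resulting equivalent operad is the plus construction of polynomial monads \cite{KJBM}. We use these colours to define $I^{+0}=I$ and $I^{+(n+1)}=(I^{+n})^+$. For $n\geq1$ the operations of $I^{+n}$ are decorated trees, and the inputs of a tree are its vertices. The identities are the corollas, and the nullary operations are the trees without vertices.
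\end{example}

\begin{example}
The basic morphisms of a Feynman category form a coloured operad $Q$ with the same algebras \cite[\S1.11]{KW}. The $Q^+$-algebras in sets are then its unital indexed enrichments.
\end{example}

\subsection{Multiplicative algebras}
A \emph{multiplicative} $R$-algebra is an $R$-algebra in $\Sp$ with a map from the terminal one. By (F4) this is an algebra over $R\otimes E_0$. By Lemma~\ref{lem:slice}, a multiplicative $Q^+$-algebra $D$ is a retraction
\begin{equation}\label{eq:retract}
 Q\xrightarrow{\ s\ }O\xrightarrow{\ p\ }Q
\end{equation}
in $\Op_C$, and the base point of $D(q)$ is $sq$.

For a set $U$ of unary operations of $R$, let $R[U^{-1}]$ be the pushout in $\Op$ of $\coprod_U[1]\to R$ along $\coprod_U[1]\to\coprod_U *$. Its algebras form the full subcategory of those $R$-algebras which invert $U$.

\begin{definition}
Let $u\in R(c_1,\dots,c_k;c)$ and $1\leq i\leq k$. The \emph{partial operation} $u^{(i)}\colon c_i\to c$ of $R\otimes E_0$ is obtained by filling all other inputs of $u$ with the nullary operations. We write $LR$ for the localization of $R\otimes E_0$ at all partial operations.
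\end{definition}

Call a one-coloured operad $P$ \emph{reduced} if $P(0)\simeq P(1)\simeq *$. Such an operad is unital and its unary operations are invertible. The universal properties give
\begin{equation}\label{eq:univ}
 \Map_\Op(LR,P)\simeq\Map_\Op(R,P)\qquad\text{and}\qquad LP\simeq P .
\end{equation}

\section{Additivity}

A $Q$-algebra in monoids is a $Q$-monoidal category with one object in each colour, and hence defines an operad over $Q$ with a section. In this section we recognize the retractions \eqref{eq:retract} which arise in this way. They are singled out by the invertibility of certain unary operations.

\subsection{Rooted operations}
A partial operation of $Q^+$ is given by a decorated tree with a chosen vertex. We call it \emph{rooted} if the chosen vertex is the root vertex, and write $\mathcal R$ for the set of these. Up to a permutation of the inputs, a rooted operation acts on a multiplicative algebra by
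\begin{equation}\label{eq:right}
 D(u)\to D(u(q_1,\dots,q_k)),\qquad x\mapsto x(sq_1,\dots,sq_k).
\end{equation}
A general partial operation acts by a composite of such a map, a map
\begin{equation}\label{eq:left}
 D(q)\to D(u\circ_iq),\qquad x\mapsto su\circ_ix,
\end{equation}
and a permutation. We write $Q^\otimes$ for the category of operators of $Q$.

\begin{lemma}\label{lem:cocart}
The algebra $D$ inverts $\mathcal R$ if and only if $s$ sends every morphism of $Q^\otimes$ to a $p$-cocartesian morphism.
\end{lemma}
\begin{proof}
Let $\phi\colon X\to Y$ and $\psi\colon Y\to Z$ be morphisms of $Q^\otimes$. The morphism $\psi$ has one component operation $\psi_z$ for each entry $z$ of the list $Z$. The fibre of
\[
 \Map_{O^\otimes}(sY,sZ)\to\Map_{Q^\otimes}(Y,Z)
\]
over $\psi$ is $\prod_zD(\psi_z)$. Precomposition with $s\phi$ maps it to $\prod_zD((\psi\phi)_z)$ by a product of maps \eqref{eq:right}, and every map \eqref{eq:right} occurs in this way with $Z$ of length one. Since every object of $O^\otimes$ is equivalent to some $sZ$, the morphism $s\phi$ is cocartesian exactly when these maps are equivalences for all $\psi$.
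\end{proof}

\begin{thm}\label{thm:add}
For every $Q\in\Op_C$ there are equivalences of operads
\[
 (Q^+\otimes E_0)[\mathcal R^{-1}]\simeq Q\otimes E_1
 \qquad\text{and}\qquad
 L(Q^+)\simeq LQ\otimes E_1 .
\]
\end{thm}
\begin{proof}
An operation $q$ with output $c$ receives a rooted operation from $\id_c$, given by the tree $\id_c\circ q$. Hence $c\mapsto\id_c$ is essentially surjective for both operads on the left. We regard all four operads as objects of $\Op_C$ and compare their algebras in $\Sp$.

By (F1), the multiplicative $Q^+$-algebras form the full subcategory of retractions \eqref{eq:retract} in $\Op$ for which $s$ is essentially surjective. Suppose that $D$ inverts $\mathcal R$. By Lemma~\ref{lem:cocart}, $p$ is a cocartesian fibration, $s$ is a cocartesian section, and every cocartesian morphism is equivalent to one in the image of $s$. The last property implies that every map between two such retractions preserves cocartesian morphisms.

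An object of the fibre of $p$ over a colour $c$ is a pair consisting of an object $sc'$ and an equivalence $e\colon c'\to c$. It is equivalent to $sc$ in the fibre, by means of $se$. So the fibre is $BM_c$ for the monoid $M_c=D(\id_c)$. Conversely, let $p$ be a cocartesian fibration with a cocartesian section $s$, and suppose that each $sc$ is the only object of its fibre up to equivalence. Then $s$ is essentially surjective, and the corresponding algebra inverts $\mathcal R$ by Lemma~\ref{lem:cocart}.

By (F3), the algebras which invert $\mathcal R$ therefore form the full subcategory of
\[
 \Alg_Q(\Cat)_{*/}\simeq\Alg_Q(\Cat_{*/})
\]
on the algebras whose values have one object up to equivalence. The functor $B\colon\Mon\to\Cat_{*/}$ preserves products and is an equivalence onto the pointed categories of this kind \cite[\S6.3]{GH}. We obtain
\[
 \Alg_{(Q^+\otimes E_0)[\mathcal R^{-1}]}(\Sp)\simeq\Alg_Q(\Mon)\simeq\Alg_{Q\otimes E_1}(\Sp),\qquad D\mapsto M .
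\]
This equivalence lies over $\Sp^C$, because $M_c=D(\id_c)$. The first claim follows from (F5).

The unit of $\Mon$ is initial, so $\Alg_Q(\Mon)\simeq\Alg_{Q\otimes E_0}(\Mon)$. The partial operation $u^{(i)}$ acts on $M$ by $h\mapsto u(1,\dots,h,\dots,1)$. For $q$ with output $c$, identify $M_c$ with $D(q)$ by $h\mapsto h\circ sq$. The action of $u$ on $M$ is cocartesian transport, so
\[
 su\circ_i(h\circ sq)\simeq u^{(i)}(h)\circ s(u\circ_iq),
\]
naturally in $h$. Thus \eqref{eq:left} is identified with $u^{(i)}\colon M_{c_i}\to M_c$. It follows that $D$ inverts all partial operations of $Q^+$ if and only if $M$ inverts all partial operations of $Q$. The equivalence above restricts to
\[
 \Alg_{L(Q^+)}(\Sp)\simeq\Alg_{LQ}(\Mon)\simeq\Alg_{LQ\otimes E_1}(\Sp)
\]
over $\Sp^C$, and (F5) gives the second claim.
\end{proof}

\subsection{Iteration}
To iterate the plus construction one chooses a set of colours at each stage. The following holds for every such choice.

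\begin{cor}\label{cor:En}
We have $L(Q^{+n})\simeq LQ\otimes E_n$. In particular $L(I^{+n})\simeq E_n$. The resulting map $\lambda_n\colon I^{+n}\to E_n$ induces an equivalence
\[
 \Map_\Op(E_n,P)\simeq\Map_\Op(I^{+n},P)
\]
for every reduced operad $P$.
\end{cor}
\begin{proof}
Use induction, Theorem~\ref{thm:add} and (F4). Then use $LI=E_0$ and \eqref{eq:univ}.
\end{proof}

\begin{rmk}
Through $\lambda_n$, algebras over $I^{+n}$ make sense in every $E_n$-monoidal $\infty$-category. There is no map $I^{+n}\to E_m$ with $m<n$. Indeed, it would give a map $E_n\to E_m$, and so in arity two an antipodal map $S^{n-1}\to S^{m-1}$, contradicting the Borsuk--Ulam theorem.
\end{rmk}

\section{Bimodules and their elements}

A multiplicative planar operad has an underlying cosimplicial space. In this section we describe the category which replaces $\Delta$ for a general operad. We compute limits over it in the free case, and deduce that they are not affected by $L$.

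\subsection{The category of elements}
Let $Q$ be a strict $C$-coloured topological operad. Define a topological category $\mathbf{Ib}(Q)$ whose objects are the profiles. A morphism $(c_1,\dots,c_k;c)\to(d_1,\dots,d_l;d)$ consists of a decomposition $\{1,\dots,l\}=S_0\sqcup\dots\sqcup S_k$ into possibly empty subsets and of operations
\[
 u\in Q(c,d_{S_0};d),\qquad q_i\in Q(d_{S_i};c_i)\quad(1\leq i\leq k).
\]
It stands for the formula $x\mapsto u\circ_1x(q_1,\dots,q_k)$ with the inputs put back in order, and morphisms compose as these formulas do. The objects of $\IB_Q=\Fun(\mathbf{Ib}(Q),\Sp)$ are the \emph{infinitesimal bimodules} over $Q$ \cite[Proposition 3.9]{AT}. Every operad under $Q$ is an example. The construction preserves weak equivalences, so it is defined on $\Op_C$.

\begin{definition}
The category $\Tw(Q)$ is the category of elements of $Q\in\IB_Q$. For functors $M,N\colon\Tw(Q)\to\Sp$ we write $[M,N]_Q$ for the space of natural transformations, and put $\Tot_QN=[*,N]_Q$. For pointed functors, $[M,N]^*_Q$ is the space of pointed transformations.
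\end{definition}

This is the twisted arrow category of \cite{Ho,Bu}. It is the usual one when $Q$ is a category. One has $\Tw(I^+)\simeq\Delta$ and $\Tw(I^{+2})\simeq\Omega_p$, see \cite{Bu,DG1}. A multiplicative $Q^+$-algebra is a pointed functor on $\Tw(Q)$ through the maps \eqref{eq:right} and \eqref{eq:left}.

As with the element representations and relative bimodules of \cite{KM}, taking fibres gives an equivalence
\[
 (\IB_Q)_{/Q}\simeq\Fun(\Tw(Q),\Sp),\qquad\widetilde M\mapsto M .
\]
Restriction along $P\to Q$ corresponds to the pullback $P\times_Q\widetilde M$, and we omit it from the notation. We also regard $N\in\IB_Q$ as a functor on $\Tw(Q)$, through the projection to $\mathbf{Ib}(Q)$. Then
\begin{equation}\label{eq:ib}
 [M,N]_Q\simeq\Map_{\IB_Q}(\widetilde M,N),\qquad\Tot_QN\simeq\Map_{\IB_Q}(Q,N).
\end{equation}

\begin{lemma}\label{lem:sifted}
The functor $\Tw\colon\Op_C\to\Cat$ preserves sifted colimits. An equivalence between operads with possibly different sets of colours induces an equivalence on $\Tw$.
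\end{lemma}
\begin{proof}
The category $\Tw(Q)$ is the one associated with the Segal space
\[
 [r]\mapsto\coprod_{b_0,\dots,b_r}Q(b_0)\times\mathbf{Ib}(Q)(b_0,b_1)\times\dots\times\mathbf{Ib}(Q)(b_{r-1},b_r),
\]
where the $b_j$ are profiles. Each term is a coproduct of finite products of spaces of operations, so it preserves sifted colimits in $Q$. The functor from simplicial spaces to $\Cat$ is a left adjoint, which proves the first claim. A fully faithful and essentially surjective map of operads induces a functor of the same kind on $\mathbf{Ib}$, and identifies the two bimodules. This proves the second claim.
\end{proof}

\subsection{Bimodules over the little cubes}
Let $n\geq1$. We use the strict model of $E_n$ in which $q\in E_n(k)$ is a tuple $(q_1,\dots,q_k)$ of little cubes in $[0,1]^n$ with disjoint interiors. Let $S^n$ be $[0,1]^n$ modulo its boundary. A little cube $a$ defines a collapse map $a^*\colon S^n\to S^n$, which is $a^{-1}$ on the interior of $a$ and the base point elsewhere. It has degree one, and $(ab)^*=b^*a^*$. Since the interiors are disjoint, $q$ defines a pinch map
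\[
 \kappa_q=(q_1^*,\dots,q_k^*)\colon S^n\to\textstyle\bigvee_kS^n\subset(S^n)^k .
\]
Let $J$ be the James construction on $S^n$, that is, the free monoid on this pointed space. Then $BJ\simeq S^{n+1}$. We extend each $a^*$ to an endomorphism of $J$.

\begin{const}\label{const}
Define a strict operad $G$ by $G(k)=E_n(k)\times J^k$ and
\[
 (q;w)\circ_i(r;v)=\bigl(q\circ_ir;\ w_1,\dots,w_{i-1},\,r_1^*(w_i)v_1,\dots,r_l^*(w_i)v_l,\,w_{i+1},\dots,w_k\bigr).
\]
It has $E_n$ as a retract. We define three infinitesimal bimodules over $E_n$, each with a projection to $E_n$.
\begin{enumerate}
\item $\widetilde\WW(k)=E_n(k)\times\bigvee_kS^n\subset G(k)$. This is a sub-bimodule, because for $t\in S^n$ at most one $r_j^*(t)$ differs from the base point. It contains $E_n$.
\item $\widetilde\DD(k)=E_n(k)\times[0,1]^n$, with $u\circ_i(q,z)=(u\circ_iq,u_i(z))$ and $(q,z)\circ_ir=(q\circ_ir,z)$.
\item $\widetilde\KK\subset\widetilde\DD$ consists of the pairs $(q,z)$ such that $z$ lies in the interior of no $q_i$.
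\end{enumerate}
The corresponding functors on $\Tw(E_n)$ are denoted $\WW$, $\DD$ and $\KK$. Thus $\DD\simeq *$, and $\WW$ is pointed, with one sphere for each input.
\end{const}

\begin{lemma}\label{lem:K}
The functor $\KK$ is corepresented by the nullary operation of $E_n$, and $\KK(q)$ is equivalent to the complement of $k$ points in $\mathbb R^n$ for $q\in E_n(k)$. For every map $Q\to E_n$ and every pointed functor $N$ on $\Tw(Q)$ there is a natural fibre sequence
\[
 [\WW,N]^*_Q\longrightarrow\Tot_QN\longrightarrow[\KK,N]_Q .
\]
\end{lemma}
\begin{proof}
The free bimodule on an element of arity zero is $k\mapsto E_n(1+k)$. The centre of the cube is a point of $\widetilde\KK(0)$. The induced map $E_n(1+k)\to\widetilde\KK(k)$ replaces the first little cube by its centre. It is an equivalence, since shrinking the cubes to their centres identifies both sides with the configuration space of $k+1$ points. This proves the first sentence.

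The formula $(q,z)\mapsto(q;\kappa_q(z))$ defines a map of bimodules $\widetilde\DD\to\widetilde\WW$. It identifies $\widetilde\WW$ with the strict pushout of $E_n\leftarrow\widetilde\KK\to\widetilde\DD$. In each arity the right map is a closed inclusion of locally compact semialgebraic sets, hence a cofibration. So the strict pushout is a homotopy pushout, and $\WW$ is the cofibre of $\KK\to *$. Restrict to $\Tw(Q)$ and map to $N$.
\end{proof}

\subsection{Free operads}
Let $Q$ be finitely free on a set $X$. Its operations are trees with vertices labelled in $X$ and with numbered leaves. A morphism $q\to q'$ in $\Tw(Q)$ is an occurrence of $q$ as a subtree of $q'$. In particular $\id_c$ corepresents the set of edges of colour $c$, and $x\in X$ corepresents the set of vertices labelled $x$. Any map $Q\to E_n$ can be represented strictly, which gives each generator a pinch map $\kappa_x$.

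\begin{lemma}\label{lem:free}
Let $Q$ be finitely free on $X$, and let $N$ be a functor on $\Tw(Q)$.
\begin{enumerate}
\item $\Tot_QN$ is the space of the following data: points $a_c\in N(\id_c)$ for $c\in C$, points $b_x\in N(x)$ for $x\in X$, and for each edge of $x$, of colour $c$ say, a path from $b_x$ to the corresponding image of $a_c$.
\item Suppose that $Q\to E_n$ is given and $N$ is pointed. Then $[\WW,N]^*_Q$ is the space of the following data: pointed maps $\alpha_c\colon S^n\to N(\id_c)$, and for each generator $x\colon(c_1,\dots,c_k)\to c$ a pointed homotopy from $\alpha_c\circ x\colon S^n\to N(x)$ to the composite
\[
 S^n\xrightarrow{\ \kappa_x\ }\textstyle\bigvee_kS^n\xrightarrow{\ (x\circ_i\alpha_{c_i})_i\ }N(x).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a tree $q$, consider the span from its set of incident pairs of a vertex and an edge to its sets of edges and of vertices. Its homotopy pushout is a tree, hence contractible. This writes the functor $*$ as a pushout of coproducts of corepresentable functors, and (1) follows from the Yoneda lemma.

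For (2), consider the two natural maps
\[
 \bigvee_{\text{vertices of }q}S^n\rightrightarrows\bigvee_{\text{edges of }q}S^n .
\]
The first sends the sphere of a vertex identically to that of its outgoing edge. The second pinches it to the spheres of its incoming edges. The identifications $\WW(\id_c)=S^n$ define a natural map from the target to $\WW(q)$, which strictly coequalizes the two maps. The pointed homotopy coequalizer is an iterated reduced mapping cylinder, with one cylinder for each vertex. Collapsing the cylinders, starting from the root, retracts it onto the wedge of the spheres at the leaves. This wedge maps identically to $\WW(q)$. So $\WW$ is the coequalizer, and (2) follows from the Yoneda lemma.
\end{proof}

\subsection{Invariance under localization}

\begin{thm}\label{thm:coinitial}
Let $Q\in\Op_C$ and let $N$ be a functor on $\Tw(LQ)$.
\begin{enumerate}
\item The restriction $\Tot_{LQ}N\to\Tot_QN$ is an equivalence.
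\item Suppose that $LQ\to E_n$ is given, and that $N$ is pointed and contractible at all nullary operations. Then $[\WW,N]^*_{LQ}\to[\WW,N]^*_Q$ is an equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
Regard $LQ$ as an object of $\Op_C$. For $P\in(\Op_C)_{/LQ}$, let $H(P)$ be $\Tot_PN$ in case (1) and $[\WW,N]^*_P$ in case (2). The initial object is $C$, so we have a functor
\[
 H\colon(\Op_C)_{/LQ}\to(\Sp_{/H(C)})^{\mathrm{op}} .
\]
It preserves sifted colimits by Lemma~\ref{lem:sifted}. In Lemma~\ref{lem:free}, the data attached to different generators are independent once the data at the colours are fixed. Hence $H$ preserves finite coproducts of finitely free operads. By (F2) it preserves all colimits. The maps inverted by $H$ are therefore closed under coproducts, pushouts and transfinite composites.

For a space $Z$, let $F_c(Z)$ be the operad whose only non-identity operations are a space $Z$ of nullary operations of colour $c$. The unital operads are those which are local for the maps $F_c(S^{j-1})\to F_c(*)$, $j\geq0$. By (F4) and the small object argument, $Q\to Q\otimes E_0$ is a transfinite composite of pushouts of such maps. The category $\Tw(F_c(Z))$ is the disjoint union of the objects $\id_d$ for $d\neq c$ and a cone on $Z$ with initial object $\id_c$. So $H(F_c(Z))\simeq H(C)$ in case (1). The same holds in case (2), because $N$ is contractible on $Z$ and is thus right Kan extended from the identities. Hence $H$ inverts $Q\to Q\otimes E_0$.

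The map $Q\otimes E_0\to LQ$ is a pushout of a coproduct of maps $A\to A[w^{-1}]$, where $A$ is the category with objects $C$ which is free on one arrow $w$. Here $A[w^{-1}]$ is the $\infty$-groupoid generated by $A$. A category and its twisted arrow category have the same weak homotopy type. So $\Tw(A[w^{-1}])$ is the $\infty$-groupoid generated by $\Tw(A)$, and restriction of functors from the former to the latter is fully faithful. Hence $H$ inverts $A\to A[w^{-1}]$ in both cases, and it inverts $Q\otimes E_0\to LQ$.
\end{proof}

\section{Deloopings}

The James construction presents $\Omega S^{n+1}$ as the free monoid on $S^n$. In this section we prove a version of this over an operad. The operad which corepresents $(n+1)$-fold loops of maps out of $Q$ turns out to be freely generated under $Q$ by the bimodule $\WW$.

\subsection{The operad of loops}
For a map $Q\to E_n$ put $G_Q=Q\times_{E_n}G$, with $G$ as in Construction~\ref{const}. This is an operad under $Q$.

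\begin{lemma}\label{lem:loops}
There is a natural equivalence $G_Q\simeq Q\times J^\sqcup$ under $Q$. For $f\colon Q\to O$ it induces a natural equivalence
\[
 \Map_{Q/}(G_Q,O)\simeq\Omega_f^{n+1}\Map_\Op(Q,O).
\]
\end{lemma}
\begin{proof}
Let $A=E_n(1)$. Listing the little cubes defines a map of operads $E_n\to A^\sqcup$, and
\[
 G=E_n\times_{A^\sqcup}G(1)^\sqcup .
\]
This strict pullback is a homotopy pullback, because $G(1)=A\times J\to A$ is a fibration. Since $A$ is contractible, the retraction of monoids $*\to J\to *$ maps by equivalences to the retraction $A\to G(1)\to A$. So $G\simeq E_n\times J^\sqcup$ over and under $E_n$. Pulling back to $Q$ proves the first claim. By (F6), the maps $Q\times J^\sqcup\to O$ extending $f$ are the pointed maps from $BJ\simeq S^{n+1}$ to $\Map_\Op(Q,O)$.
\end{proof}

\subsection{The delooping theorem}
A map $f\colon Q\to O$ defines a pointed functor $O_f$ on $\Tw(Q)$. Its value at $q\colon(c_1,\dots,c_k)\to c$ is $O(fc_1,\dots,fc_k;fc)$, pointed by $fq$.

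\begin{thm}\label{thm:deloop}
Let $n\geq1$ and $Q\in\Op_C$, and let $Q\to E_n$ and $f\colon Q\to O$ be maps of operads. There is an equivalence
\[
 \Omega_f^{n+1}\Map_\Op(Q,O)\simeq[\WW,O_f]^*_Q,
\]
natural in the operad $O$ under $Q$. Hence there is a fibre sequence
\[
 \Omega_f^{n+1}\Map_\Op(Q,O)\longrightarrow\Tot_QO_f\longrightarrow[\KK,O_f]_Q .
\]
\end{thm}
\begin{proof}
A map of operads $G_Q\to O$ under $Q$ is in particular a map of infinitesimal bimodules under $Q$. Restricting it to $Q\times_{E_n}\widetilde\WW$ defines, by \eqref{eq:ib}, a map
\[
 \Theta\colon\Map_{Q/}(G_Q,O)\to[\WW,O_f]^*_Q .
\]
By Lemmas~\ref{lem:loops} and~\ref{lem:K} it suffices to show that $\Theta$ is an equivalence.

The map $\Theta$ is natural in $O$. It is also natural in $Q$, viewed as an object of $(\Op_C)_{/R}$ for $R=(E_n\times O)_C$. Its source takes sifted colimits to limits by Lemma~\ref{lem:loops} and (F1). Its target does so by Lemma~\ref{lem:sifted}, since $\WW$ and $O_f$ are restricted from $\Tw(R)$. By (F2) we may assume that $Q$ is finitely free, say on $X$.

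Form an operad $G'\in\Op_C$ from $Q$ in two steps. First adjoin freely, for each colour, a map $\alpha_c\colon S^n\to G'(c;c)$ based at $\id_c$. Then adjoin freely, for each generator $x\colon(c_1,\dots,c_k)\to c$, a pointed homotopy
\begin{equation}\label{eq:rel}
 \alpha_c(t)\circ x\simeq x\bigl(\alpha_{c_1}(x_1^*t),\dots,\alpha_{c_k}(x_k^*t)\bigr),\qquad t\in S^n,
\end{equation}
where $\kappa_x=(x_1^*,\dots,x_k^*)$. By Lemma~\ref{lem:free}(2), $G'$ corepresents the target of $\Theta$ as a functor of $O$. Thus $\Theta$ is induced by a map $\theta\colon G'\to G_Q$ under $Q$, which takes each $\alpha_c$ to the inclusion $S^n\subset J$.

Consider any operad $P$ under $Q$ with such maps $\alpha_c$, and extend them to maps of monoids $J\to P(c;c)$. Call $P$ \emph{split} if all the maps
\[
 Q(c_1,\dots,c_k;c)\times J^k\to P(c_1,\dots,c_k;c),\qquad
 (q;w)\mapsto q(\alpha_{c_1}w_1,\dots,\alpha_{c_k}w_k),
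\]
are equivalences. Both $G_Q$ and $Q\times J^\sqcup$ are split by their definitions. The map $\theta$ commutes with the displayed maps. So it is an equivalence once we know that $G'$ is split.

Since $Q$ is free, a point of $\Map_\Op(Q,O)$ consists of an object of $O$ for each colour and an operation between these objects for each generator. A loop at $f$ therefore consists of automorphisms $g_c$ of the objects $fc$ and paths $g_c\circ fx\simeq fx(g_{c_1},\dots,g_{c_k})$. Loop $n$ more times and use (F6). We find that $Q\times J^\sqcup$ has the same presentation as $G'$, with \eqref{eq:rel} replaced by
\[
 \alpha_c(t)\circ x\simeq x\bigl(\alpha_{c_1}(t),\dots,\alpha_{c_k}(t)\bigr).
\]
Here the $\alpha_c$ are the inclusions $S^n\subset J$, by naturality of (F6) with respect to $C\to Q$. Each $x_i^*$ has degree one, so it is homotopic to the identity as a pointed map. Choosing such homotopies identifies the two presentations. This gives an equivalence $G'\simeq Q\times J^\sqcup$ under $Q$ which preserves the $\alpha_c$. Hence $G'$ is split.
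\end{proof}

\begin{example}\label{ex:DT}
Take $Q=E_n$ and let $O$ have one colour. By Lemma~\ref{lem:K} and \eqref{eq:ib} the sequence reads
\[
 \Omega^{n+1}\Map_\Op(E_n,O)\longrightarrow\Map_{\IB_{E_n}}(E_n,O)\longrightarrow O(0).
\]
For reduced $O$ this is the delooping of \cite{DT}. In general $\Map_\Op(E_n,O)$ is the homotopy quotient of the one-coloured mapping space by the invertible part of $O(1)$. For framed little discs this is the quotient which appears in \cite{DTW}.
\end{example}

\section{The opetopic sequence}

We now combine the three theorems. Throughout, $n\geq1$ and $Q=I^{+n}$, equipped with the map $\lambda_n$ of Corollary~\ref{cor:En}. By Lemma~\ref{lem:sifted} we have $\Tw(LQ)\simeq\Tw(E_n)$. We drop the subscript $Q$.

\subsection{Deloopings at every stage}
Let $D$ be a multiplicative $I^{+(n+1)}$-algebra, with associated retraction \eqref{eq:retract}. Let $\Gamma(D)$ be the space of sections of $p$ in $\Op$, pointed by $s$. By Lemma~\ref{lem:slice}, the space $\Map(*,D)$ of maps of $I^{+(n+1)}$-algebras is the space of sections of $p$ in $\Op_C$.

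\begin{thm}\label{thm:opetopic}
For every multiplicative $I^{+(n+1)}$-algebra $D$ there is a natural fibre sequence
\[
 \Omega^{n+1}\Gamma(D)\longrightarrow\Tot D\longrightarrow[\KK,D].
\]
If $D$ is contractible on corollas, then $\Gamma(D)\simeq\Map(*,D)$. In this case the map
\begin{equation}\label{eq:main}
 \Omega^{n+1}\Map(*,D)\longrightarrow\Tot D
\end{equation}
is an equivalence if $[\KK,D]$ is contractible, and only if the component of its base point is.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:deloop} to $s\colon Q\to O$ and to the identity of $Q$, and take the fibres of the maps induced by $p$. The fibre of $\Map_\Op(Q,O)\to\Map_\Op(Q,Q)$ is $\Gamma(D)$. The fibre of the map of pointed functors $O_s\to Q_{\id}$ is $D$. So $\Omega^{n+1}\Gamma(D)\simeq[\WW,D]^*$, and Lemma~\ref{lem:K} gives the sequence.

Evaluation at the colours maps $\Gamma(D)$ to the product of the spaces of objects of the fibres of $p$. The fibre of this map is $\Map(*,D)$. As in the proof of Theorem~\ref{thm:add}, the section $s$ shows that the fibre of $p$ over $c$ is $BD(\id_c)$. The identities are the corollas, so these fibres are contractible under the hypothesis. The last assertion follows from the fibre sequence.
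\end{proof}

\begin{rmk}
By Lemma~\ref{lem:K}, $[\KK,D]$ is the value at the nullary operation of the right Kan extension of $D$ to $\Tw(E_n)$. Its contractibility is thus the direct analogue of the condition $Y(0)\simeq *$ in \eqref{eq:DHT}. For $n=1$ the map $\lambda_1$ is an equivalence, and the two conditions coincide.
\end{rmk}

\begin{prop}\label{prop:criterion}
Suppose that $D$ is contractible on all trees with at most one vertex, and that its underlying functor is the restriction of a functor $N$ on $\Tw(E_n)$. Then \eqref{eq:main} is an equivalence.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:coinitial}(1) we have $\Tot_{E_n}N\simeq\Tot D$. So the base point of $D$ extends to one of $N$. The value of $N$ at the nullary operation is that of $D$ at a tree without vertices, hence contractible. Lemma~\ref{lem:K} gives $[\WW,N]^*_{E_n}\simeq\Tot_{E_n}N$, and Theorem~\ref{thm:coinitial}(2) gives $[\WW,N]^*_{E_n}\simeq[\WW,D]^*$. Therefore $[\WW,D]^*\to\Tot D$ is an equivalence, and this is the map \eqref{eq:main}.
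\end{proof}

\subsection{Long knots}
Let $P$ be a reduced operad. Its \emph{desymmetrization} $\des P$ is the $I^{+(n+1)}$-algebra corresponding to the projection $I^{+n}\times P\to I^{+n}$. Its value at a tree $T$ is $P(V(T))$. By Corollary~\ref{cor:En},
\begin{equation}\label{eq:des}
 \Map(*,\des P)\simeq\Map_\Op(I^{+n},P)\simeq\Map_\Op(E_n,P).
\end{equation}
Every multiplicative structure on $\des P$ thus comes from a map $E_n\to P$, and Proposition~\ref{prop:criterion} applies to it.

Let $\Embbar(D^n,D^m)$ be the fibre of the inclusion of embeddings into immersions, where all maps are standard near the boundary. For $m\geq n+3$, embedding calculus gives an equivalence
\begin{equation}\label{eq:AT}
 \Embbar(D^n,D^m)\simeq\Map_{\IB_{E_n}}(E_n,E_m),
\end{equation}
where $E_m$ is a bimodule through the standard inclusion \cite{AT,Tu2}.

\begin{thm}\label{thm:knots}
For every infinitesimal $E_n$-bimodule $N$ there is a natural equivalence
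\[
 \Map_{\IB_{E_n}}(E_n,N)\simeq\holim_{T\in\Tw(I^{+n})}N(V(T)).
\]
In particular, for $m\geq n+3$,
\[
 \Embbar(D^n,D^m)\simeq\holim_{T\in\Tw(I^{+n})}E_m(V(T))\simeq\Omega^{n+1}\Map(*,\des E_m).
\]
\end{thm}
\begin{proof}
The first equivalence follows from \eqref{eq:ib}, Corollary~\ref{cor:En} and Theorem~\ref{thm:coinitial}(1). The others follow from \eqref{eq:AT} and Proposition~\ref{prop:criterion}.
\end{proof}

\begin{example}
For $m\geq n+3$ the space $\Map_\Op(E_n,E_m)$ is connected \cite{FTW}. By \eqref{eq:des}, the multiplicative structure on $\des E_m$ is then unique up to homotopy. One may use the Kontsevich operad as the model for $E_m$. For $n=2$ and $m\geq5$, the homotopy limit over $\Omega_p$ of its desymmetrization is therefore $\Embbar(D^2,D^m)$. This identifies the triple loop space whose geometric meaning was asked for in \cite{DG1}.
\end{example}

\subsection{A hyperoperad without a third delooping}
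We finish by showing that the obstruction in Theorem~\ref{thm:opetopic} does occur. A hyperoperad consists of spaces $D(T)$ indexed by planar trees, with units on the corollas and with maps $D(T)\times D(S)\to D(T\circ_vS)$ for the substitution of $S$ into a vertex $v$.

\begin{prop}\label{prop:counter}
There is a multiplicative hyperoperad $D$, contractible on all trees with at most one vertex, such that the space $\holim_{\Omega_p}D$ admits no $E_3$-algebra structure.
\end{prop}
\begin{proof}
Call a tree linear if all of its vertices are unary. Given a multiplicative planar operad $Y$, put $D(T)=Y(k)$ if $T$ is linear with $k$ vertices, and $D(T)=*$ otherwise. If $T\circ_vS$ is linear, then so are $T$ and $S$. Hence the composition of $Y$ makes $D$ a multiplicative hyperoperad. The linear trees form a full subcategory $\Delta\subset\Omega_p$ which receives no maps from other trees. So $D$ is the right Kan extension of $Y^\bullet$, and $\holim D\simeq\Tot Y^\bullet$.

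For a pointed space $Z$, Sinha constructs such an operad with $Y(k)=Z^{\binom k2}$, for which $Y^\bullet$ is the standard cosimplicial model of $\Omega^2Z$ \cite{Si}. Take $Z=\mathbb HP^\infty$. Then $D$ is a point on trees with at most one vertex, and $\holim D\simeq\Omega S^3$.

A standard argument shows that $\Omega S^3$ has no $E_3$-structure. Such a structure, restricted to the bottom cell, would give a map
\[
 \mu\colon E_3(2)\times_{\Sigma_2}(S^2\times S^2)\to\Omega S^3 .
\]
Let $y_1,y_2$ be generators of the integral cohomology in degrees $2$ and $4$, with $y_1^2=2y_2$. On $S^2\times S^2$, unitality shows that $y_1$ pulls back to the sum of the two generators. So $y_2$ pulls back to their product. The source of $\mu$ has the stable summand
\[
 E_3(2)_+\wedge_{\Sigma_2}(S^2\wedge S^2)\simeq\Sigma^2(\mathbb RP^4/\mathbb RP^1),
\]
on which $y_2$ therefore restricts to the bottom class modulo $2$. Since $Sq^2$ is nonzero on this class, $Sq^2y_2\neq0$. This is impossible, because $\Sigma\Omega S^3$ is a wedge of spheres.
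\end{proof}

\end{document}
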